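# Fast rates without margin conditions for vector quantization in Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excess distortion of an empirically designed $k$-point quantizer is of order $1/n$ when the source satisfies a margin condition, and of order $1/\sqrt n$ in the worst case. We show that one additional code point can replace the margin condition. For every distribution on a ball of radius $M$ in a separable Hilbert space, the expected distortion of the empirically optimal $(k+1)$-point quantizer exceeds the best $k$-point distortion by at most $CM^2k^2\log(2n)/n$.

We then treat every codebook size $K>k\ge2$. In infinite dimension, and for $n\ge(k+1)^4$, the minimax excess over the best $k$-point distortion is of the exact order
$$\frac{M^2k}{n}\Big(1+\frac{\log n}{\log(K/k)}\Big).$$
Without the additional point, no rate faster than $1/\sqrt n$ can be guaranteed, even for a fixed smooth source on the line. The method also yields an oracle inequality with penalty $k\log(n)/n$ for the number of clusters, and a dimension-free regret of order $\log^2n$ for the quantization of arbitrary sequences.

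## 1. Introduction

A vector quantizer summarizes a distribution $P$ on a separable Hilbert space $\mathcal H$ by a finite set $\mathbf c$, called a codebook, and sends each point to its nearest code point. It is both a lossy code for the source $P$ and a clustering of it. Its quality is measured by the distortion
$$R(\mathbf c)=\int\min_{z\in\mathbf c}\|x-z\|^2\,dP(x).$$
Let $R_k^*$ be the least distortion achievable with $k$ points. When $P$ is known only through an i.i.d. sample $X_1,\dots,X_n$, the standard design is the $k$-means codebook $\hat{\mathbf c}_{n,k}$, which minimizes the empirical distortion. Throughout, $P$ is carried by a ball of radius $M$.

With no further assumption, $\mathbb ER(\hat{\mathbf c}_{n,k})-R_k^*$ is of order $1/\sqrt n$ in the worst case. A minimax lower bound of order $M^2\sqrt{k^{1-4/d}/n}$ in dimension $d$ is proved in [5]; see also [1]. The dimension-free upper bound $M^2k/\sqrt n$ of [7] was improved to $M^2\sqrt{k/n}$, up to logarithms, in [11, 16, 3].

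Faster rates have been obtained by restricting the source. Pollard [22] assumes a unique optimum with a positive definite Hessian. Antos, Györfi and György [2] assume a variance inequality, and these conditions are connected in [17]. Levrard [18] introduced a margin condition, which limits the mass near the boundaries of the optimal cells, and proved that it gives the rate $1/n$ in Hilbert spaces. His bound, refined in [19], involves the mass of the smallest cell, the distance between optimal code points, and the gap between global and local minima. Since this gap can be arbitrarily small, the uniform rate is still $1/\sqrt n$ under the margin condition [18, Proposition 3.1].

These works leave open what fast rate, if any, is available for all sources. We first show that with exactly $k$ code points there is none, even if the constants may depend on the source. We then show that a single additional code point changes the answer. For every source and every $n$,
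$$\mathbb ER(\hat{\mathbf c}_{n,k+1})\le R_k^*+C\,\frac{M^2k^2\log(2n)}{n},$$
with an absolute constant $C$. The procedure is ordinary $k$-means, and neither the dimension nor the geometry of $P$ appears. More generally, we determine the minimax excess over $R_k^*$ for every codebook size $K>k$, logarithm included, as soon as $n$ is polynomially large in $k$. The phenomenon does not depend on independence: it persists for arbitrary sequences, at the cost of one more logarithm.

The proofs rest on two facts. First, if two good codebooks have different losses, their union is better than both, by an amount proportional to the $L^1$ distance between the losses. Thus the ambiguity that causes slow rates also makes extra code points useful. Second, a code point in the convex hull of the data can be described, to accuracy $\tau$ in the loss, with about $\log(n)/\tau$ bits. The usual bound for a point of the ball is $\log(n)/\tau^2$, which is too large to give a dimension-free rate $1/n$.

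The first fact is a form of submodularity. Extra centers have been used to improve approximation factors on a fixed data set [15, 21]. That a slightly larger decision set can restore fast rates is known in aggregation [4] and in classification with abstention [8]. The closest precedent is [6], where playing the better of two experts gives bounded regret. Our proofs use offset processes in the spirit of [20], the majorizing measure theorem [24], perceptron coverings [25], and the dual approach to sequential prediction [23]. To our knowledge, extra code points have not previously been shown to give fast statistical rates in quantization.

Section 2 sets the notation and states the inequality that replaces the margin condition. Section 3 contains the results, and Section 4 the proofs.

## 2. Notation and definitions

A distribution is *$M$-bounded* if it is carried by the closed ball $\mathcal B(0,M)$. We write $Pf$ for the integral of $f$, $P_n$ for the empirical measure, and $f_+,f_-\ge0$ for the positive and negative parts of $f$. The letters $C,C_1,C_2,c_0$ denote positive absolute constants, and $C$ may change from line to line.

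A codebook is a nonempty finite subset of $\mathcal H$, of size $|\mathbf c|$. Its contrast is
$$\gamma_{\mathbf c}(x)=\min_{z\in\mathbf c}\|x-z\|^2,$$
so that $R(\mathbf c)=P\gamma_{\mathbf c}$. A codebook is *$k$-optimal* if $|\mathbf c|\le k$ and $R(\mathbf c)=R_k^*$. Such codebooks exist [12, Corollary 3.1], and we always take them in $\mathcal B(0,M)$.

We denote by $\hat{\mathbf c}_{n,k}$ any measurable minimizer of $P_n\gamma_{\mathbf c}$ subject to $|\mathbf c|\le k$. We discard the code points to which no observation is assigned, which can only increase $R$. The remaining points are means of observations, so $\hat{\mathbf c}_{n,k}\subset\operatorname{conv}(X_1,\dots,X_n)$.

**Definition 2.1.** A *design of size $K$* is a measurable, possibly randomized, function of the sample whose values are codebooks of size at most $K$. The minimax excess distortion is
$$V_n(k,K)=\inf_{\hat{\mathbf c}}\ \sup_P\ \big(\mathbb ER(\hat{\mathbf c})-R_k^*\big),$$
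where $\hat{\mathbf c}$ ranges over designs of size $K$ and $P$ over $M$-bounded distributions.

In coding terms, $\log(K/k)$ is the additional rate granted to the empirical code.

**Definition 2.2.** A *strategy of size $K$* draws, at each time $t$, a codebook $\hat{\mathbf c}_t$ of size at most $K$, from a law that depends only on $x_1,\dots,x_{t-1}$. For $T\subset\mathcal B(0,M)$, its *regret relative to $k$ points of $T$* is
$$\sup_{x_1,\dots,x_n\in\mathcal B(0,M)}\Big\{\mathbb E\sum_{t=1}^n\gamma_{\hat{\mathbf c}_t}(x_t)-\inf_{\mathbf c\subset T,\ |\mathbf c|\le k}\ \sum_{t=1}^n\gamma_{\mathbf c}(x_t)\Big\}.$$

The role of a margin condition is to bound the fluctuations of $\gamma_{\mathbf c}-\gamma_{\mathbf c^0}$, for an optimal $\mathbf c^0$, in terms of its mean. The next proposition gives a substitute that holds for every source. It involves the gain from one more bit,
$$\Delta_K=R_K^*-R_{2K}^*.$$

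**Proposition 2.1.** *Let $P$ be $M$-bounded and $K>k\ge1$.*

(i) *If $\mathbf c^0$ is $j$-optimal, then for every codebook $\mathbf c$,*
$$P(\gamma_{\mathbf c}-\gamma_{\mathbf c^0})_-\le\min\big\{R_j^*-R^*_{j+|\mathbf c|},\ |\mathbf c|(R_j^*-R_{j+1}^*)\big\}.$$

(ii) *One has $\Delta_K\le\frac{2K}{K-k}(R_k^*-R_K^*)$.*

(iii) *There is a codebook $\mathbf c^0\subset\mathcal B(0,M)$ such that, whenever $1\le\rho\le\sqrt{K/k}$ and $|\mathbf c|\le k$,*
$$R_K^*-R(\mathbf c^0)\le\rho^{-1}P(\gamma_{\mathbf c}-\gamma_{\mathbf c^0})_+-\rho\,P(\gamma_{\mathbf c}-\gamma_{\mathbf c^0})_-.$$

## 3. Results

### 3.1. Risk bounds

**Theorem 3.1.** *Let $P$ be any $M$-bounded distribution, $K>k\ge1$ and $x>0$. With probability at least $1-e^{-x}$,*
$$R(\hat{\mathbf c}_{n,K})-R_k^*\le C\,\frac{K}{K-k}\,r,\qquad\text{where } r=\frac{M^2(K\log(2n)+x)}{n}.\tag{1}$$
*Moreover, for every $K\ge1$, with probability at least $1-e^{-x}$,*
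$$R(\hat{\mathbf c}_{n,K})-R_K^*\le C\big(\sqrt{\Delta_Kr}+r\big).\tag{2}$$

Increasing the codebook size by any fixed proportion thus gives the rate $M^2k\log(2n)/n$. The bound covers sources with infinitely many optimal codebooks, such as the uniform law on a circle, which the margin condition excludes [18, Proposition 2.2]. It also covers the sources used in the $1/\sqrt n$ lower bounds of [1, 5, 18]. Inequality (2) concerns the usual excess distortion. It shows that $k$-means can be slow only to the extent that one more bit would have been useful.

The same argument applies when the size is chosen from the data.

**Theorem 3.2.** *Let $P$ be $M$-bounded, $0<\eta\le1$ and $\lambda\ge CM^2\log(2n)/(\eta^2n)$. Let $\hat{\mathbf c}$ minimize $P_n\gamma_{\mathbf c}+\lambda|\mathbf c|$ over all codebooks. With probability at least $1-e^{-x}$,*
$$R(\hat{\mathbf c})+(1-\eta)\lambda|\hat{\mathbf c}|\le\min_{k\ge1}\big\{R_k^*+(1+\eta)\lambda k\big\}+\frac{CM^2x}{\eta n}.$$

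The constant in front of $R_k^*$ is one, and the penalty may be of order $k\log(2n)/n$. The oracle inequality of [13] uses a penalty of order $\sqrt{k/n}$.

### 3.2. Minimax rate and individual lower bound

**Theorem 3.3.** *Let $K>k\ge2$, $n\ge2$ and $\eta=(K-k)/K$.*

(i) *In every separable Hilbert space,*
$$V_n(k,K)\le C\,\frac{M^2k}{n}\Big(1+\frac{\log n}{\log(K/k)}\Big).$$

(ii) *If $\mathcal H$ is infinite dimensional and $n\ge k/\eta^2$, then*
$$V_n(k,K)\ge c_0\,\frac{M^2k}{n}\Big(1+\frac{\log(e+n\eta^2/k)}{\log(K/k)}\Big).$$

If $n\ge(k+1)^4$, then $n\eta^2/k\ge n^{1/4}$, so the two bounds agree up to an absolute constant for every $K>k$. In this range,
$$V_n(k,k+1)\asymp\frac{M^2k^2\log n}{n},\qquad V_n(k,2k)\asymp\frac{M^2k\log n}{n}.$$
The logarithm disappears only when $K/k$ is at least a fixed power of $n$. For $K\le2k$, inequality (1) shows that the empirically optimal quantizer attains the rate in (i). For larger $K$ we use a randomized design, whose existence follows from a minimax theorem.

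One might hope that the additional point is needed only for uniformity in $P$, and that each fixed source has a fast rate with its own constant. The next theorem rules this out.

**Theorem 3.4.** *Let $\mathcal H=\mathbb R$, let $a_n>0$ tend to zero, and let $(\hat{\mathbf c}_n)$ be any sequence of designs of size $2$. There is a distribution on $[-4,4]$, with a positive $C^\infty$ density on this interval and a unique $2$-optimal codebook, such that*
$$\limsup_{n\to\infty}\ \frac{\sqrt n}{a_n}\big(\mathbb ER(\hat{\mathbf c}_n)-R_2^*\big)=\infty.$$

In the lower bounds of [1, 5, 18], by contrast, the source changes with $n$.

### 3.3. Arbitrary sequences

With exactly $k$ points, the regret bound of [9] is of order $\sqrt n$, up to logarithms and polynomial factors in $k$ and the dimension. The exponent is optimal by [1, 5].

**Theorem 3.5.** *For all $K>k\ge1$ and $n\ge1$, there is a strategy of size $K$ whose regret relative to $k$ points of $\mathcal B(0,M)$ is at most*
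$$CM^2k\log(2n)\Big(1+\frac{\log(2n)}{\log(K/k)}\Big).$$

One additional point therefore gives the regret $CM^2k^2\log^2(2n)$ in any dimension. A strategy run on a sample and stopped at a uniform random time is a design, so every strategy has regret at least $nV_n(k,K)$. Wherever Theorem 3.3 is sharp, Theorem 3.5 is thus optimal up to one logarithm. We do not know whether this logarithm is needed. All our results are statistical, and we make no claim of computational efficiency.

### 3.4. Mixture example

The fast rates of [18, 19] for mixtures require well separated components. Inequality (2) gives a bound with no separation and no additional code point.

**Proposition 3.1.** *Let $P$ be an $M$-bounded mixture of $k$ distributions whose covariance operators have operator norm at most $\sigma^2$. Then*
$$\mathbb ER(\hat{\mathbf c}_{n,k})-R_k^*\le Ck\Big(M\sigma\sqrt{\frac{\log(2n)}{n}}+\frac{M^2\log(2n)}{n}\Big).$$

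For components with isotropic covariances in $\mathbb R^d$, one may take $\sigma^2=M^2/d$. The bound is then of order $M^2k\log(2n)/n$ as soon as $d\ge n$, whatever the means and the weights.

## 4. Proofs

By scaling we take $M=1$, except in Section 4.5. We write $\Lambda=\log(2n)$.

### 4.1. Proof of Proposition 2.1

Since $(\gamma_{\mathbf c}-\gamma_{\mathbf c^0})_-=\gamma_{\mathbf c^0}-\gamma_{\mathbf c^0\cup\mathbf c}$, the integral of this function is at most $R_j^*-R^*_{j+|\mathbf c|}$. Apply this bound to singletons and use
$$(\gamma_{\mathbf c}-\gamma_{\mathbf c^0})_-\le\sum_{z\in\mathbf c}(\gamma_{\{z\}}-\gamma_{\mathbf c^0})_-.$$
This proves (i).

Now choose $j\in\{k,\dots,K-1\}$ minimizing $\delta=R_j^*-R_{j+1}^*$, and let $\mathbf c^0$ be $j$-optimal. Then
$$R_k^*-R_j^*\ge(j-k)\delta,\qquad R_j^*-R_K^*\ge(K-j)\delta.$$
Applying (i) to a $2K$-optimal codebook gives $\Delta_K\le R_j^*-R_{2K}^*\le2K\delta$, which proves (ii).

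Finally, let $|\mathbf c|\le k$ and $f=\gamma_{\mathbf c}-\gamma_{\mathbf c^0}$. We have $Pf\ge(j-k)\delta$, $Pf_-\le k\delta$ and $(\rho^2-1)k\le K-k$. Hence
$$\rho^{-1}Pf_+-\rho Pf_-=\rho^{-1}\big(Pf-(\rho^2-1)Pf_-\big)\ge-(K-j)\delta\ge R_K^*-R_j^*.\qquad\square$$

### 4.2. Proof of Theorems 3.1 and 3.2

Both theorems follow from a dimension-free deviation inequality.

**Proposition 4.1.** *Fix a codebook $\mathbf c^0\subset\mathcal B(0,1)$, $0<\eta\le1$ and $x>0$, and put $f_{\mathbf c}=\gamma_{\mathbf c}-\gamma_{\mathbf c^0}$. With probability at least $1-e^{-x}$, every codebook $\mathbf c\subset\operatorname{conv}(X_1,\dots,X_n)$ satisfies*
$$(P-P_n)f_{\mathbf c}\le\eta P|f_{\mathbf c}|+C_1\frac{|\mathbf c|\Lambda+x}{\eta n}.$$

For Theorem 3.1, let $\mathbf c^0$ be $K$-optimal and let $f$ correspond to $\hat{\mathbf c}_{n,K}$. Then $P_nf\le0\le Pf$. By Proposition 2.1(i), $P|f|=Pf+2Pf_-\le Pf+2\Delta_K$. For $\eta\le1/2$, Proposition 4.1 therefore gives
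$$R(\hat{\mathbf c}_{n,K})-R_K^*\le4\eta\Delta_K+2C_1r/\eta.$$
The choice $\eta=\min(1/2,\sqrt{r/\Delta_K})$ proves (2). For $\eta=(K-k)/(8K)$, Proposition 2.1(ii) gives $4\eta\Delta_K\le R_k^*-R_K^*$, which proves (1).

For Theorem 3.2, let $j$ minimize $R_j^*+(1+\eta)\lambda j$, let $\mathbf c^0$ be $j$-optimal, and put $f=f_{\hat{\mathbf c}}$. Every point of $\hat{\mathbf c}$ is a mean of observations, and $P_nf\le\lambda(j-|\hat{\mathbf c}|)$. Since $R_j^*-R_{j+1}^*\le2\lambda$, Proposition 2.1(i) gives $P|f|\le Pf+4\lambda|\hat{\mathbf c}|$. Apply Proposition 4.1 with $\theta=\eta/5$ in place of $\eta$. If $\lambda\ge C_1\Lambda/(\theta^2n)$, we get
$$(1-\theta)Pf\le\lambda j-(1-5\theta)\lambda|\hat{\mathbf c}|+\frac{C_1x}{\theta n}.$$
Divide by $1-\theta$ and use $1\le(1-\theta)^{-1}\le1+\eta$. $\square$

#### 4.2.1. Proof of Proposition 4.1

We work in a setting that will also serve for sequences.

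*Blocks.* Let $A=2n^2$ and $N=nA$. Consider random variables $Y_1,J_1,\dots,Y_n,J_n$. Each $Y_t=(Y_{t,a})_{a\le A}$ is a block of points of $\mathcal B(0,1)$. Each $J_t$ is uniform on $\{1,\dots,A\}$ and independent of the variables that precede it in this list. Write the $N$ points in lexicographic order as $y_1,\dots,y_N$, and identify an index $i$ with its pair $(t,a)$. For $v\in\mathbb R^N$, put
$$S(v)=\sum_tv_{t,J_t},\qquad S'(v)=\frac1{A-1}\sum_t\sum_{a\ne J_t}v_{t,a}.$$
A random vector is *predictable* if its coordinates in block $t$ are measurable functions of $Y_1,J_1,\dots,J_{t-1},Y_t$.

*Codes.* A *code* is a nonrandom countable set of words $u$, with nonrandom lengths $L(u)$ satisfying $\sum_ue^{-L(u)}\le1/2$, together with predictable vectors $v^u$. It is *causal* if each $v_i^u$ is a fixed function of $y_1,\dots,y_i$. The complexity of an arbitrary $v\in\mathbb R^N$ is
$$\Gamma(v)=\sum_{l\ge0}2^{-l}\min\{L(u):\|v-v^u\|_\infty\le2^{-l}\},$$
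with $\min\emptyset=\infty$. Note that $\Gamma\ge2\log2>1$.

We build words from a fixed number of fields and add their lengths. An integer $l\ge0$ is given length $(l+2)\log2$. A list of $q$ symbols from an alphabet of size $B$ is given length $(q+2)\log(2B)$. These conventions ensure the summability condition.

Given a code and a predictable vector $g$, form a new code whose words are the tuples $(u_1,\dots,u_k)$, $k\ge1$. Such a tuple has length $\log2+\sum_jL(u_j)$ and vector $\min_jv^{u_j}-g$, the minimum being coordinatewise. The complexity $\Gamma'$ of the new code satisfies, for all $k$ and $v^1,\dots,v^k$,
$$\Gamma'\big(\min_{j\le k}v^j-g\big)\le2\sum_{j\le k}\Gamma(v^j).\tag{3}$$

**Lemma 4.1.** *Fix a code, $1<\rho\le2n$ and $x>0$. With probability at least $1-e^{-x}$, every $v\in[-16,16]^N$ satisfies*
$$\rho^{-1}S'(v_+)-\rho S'(v_-)\le S(v)+\frac{128(\Gamma(v)+x)}{\log\rho}+24.$$

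*Proof.* Put $\bar S(v)=A^{-1}\sum_iv_i$ and $b_l=2^{4-l}$. For words $u_0,\dots,u_l$, define
$$w^{-1}=0,\qquad w^l=\max_{j\le l}(v^{u_j}-2^{-j})_+,\qquad\xi^l=\min(w^l-w^{l-1},b_l).$$
The vector $\xi^l$ is predictable, with coordinates in $[0,b_l]$. For $\beta\in\mathbb R$ and $s\in[0,1]$, convexity gives $e^{\beta s}\le1+(e^\beta-1)s$. Conditioning successively on the past, we obtain
$$\mathbb E\exp\Big(\frac{\beta S(\xi^l)-(e^\beta-1)\bar S(\xi^l)}{b_l}\Big)\le1.$$
The weights $\exp(-\sum_{j\le l}L(u_j))$ sum to at most one over all $l$ and all tuples. By Markov's inequality and a union bound, with probability at least $1-e^{-x}/2$, every tuple satisfies
$$\beta S(\xi^l)-(e^\beta-1)\bar S(\xi^l)\le b_l\Big(\sum_{j\le l}L(u_j)+x+\log2\Big).$$

Given $v$ with $\Gamma(v)<\infty$, choose the words $u_l$ that attain the minima in $\Gamma(v)$. Then $v_+-2^{1-l}\le w^l\le v_+$. The truncation at $b_l$ is therefore inactive, and $\sum_l\xi^l=v_+$. Summing over $l$ gives
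$$\beta S(v_+)-(e^\beta-1)\bar S(v_+)\le32(\Gamma(v)+x+\log2)\le64(\Gamma(v)+x).$$
Use this with $\beta=-\log\rho$. Use it again for $-v$, with the vectors $-v^u$ and $\beta=\log\rho$. Add the two inequalities, and note that $1-\rho^{-1}\ge\rho^{-1}\log\rho$ and $\rho-1\le\rho\log\rho$. This yields
$$\rho^{-1}\bar S(v_+)-\rho\bar S(v_-)\le S(v)+\frac{128(\Gamma(v)+x)}{\log\rho}.$$
Finally, $|\bar S(v_\pm)-S'(v_\pm)|\le16n/A=8/n$, so replacing $\bar S$ by $S'$ costs at most $24$. $\square$

**Lemma 4.2.** *Let $T$ be the convex hull of at most $N$ fixed points of $\mathcal B(0,1)$. There is a causal code such that, for all $y_1,\dots,y_N\in\mathcal B(0,1)$ and all $z\in T$,*
$$\Gamma\big((\|y_i-z\|^2)_{i\le N}\big)\le C\Lambda.$$

*Proof.* Let $G$ be a standard Gaussian vector in the span of $T$. The majorizing measure theorem [24, Theorem 2.4.1] provides sets $T_j\subset T$ with $|T_j|\le2^{2^j}$ such that
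$$\sup_{z\in T}\sum_{j\ge0}2^{j/2}\operatorname{dist}(z,T_j)\le C\,\mathbb E\sup_{z\in T}\langle G,z\rangle\le C\sqrt\Lambda.\tag{4}$$
The last inequality holds because the supremum is attained at one of at most $2n^3$ points.

Fix $z\in T$ and integers $l,j\ge0$. Put $\tau=2^{-l}$ and $r_j=\operatorname{dist}(z,T_j)$. Start from a point $w\in T_j$ nearest to $z$, and read $y_1,\dots,y_N$ in order. As long as $|\langle z-w,y_i\rangle|>\tau/4$, replace $w$ by $w\pm\tau y_i/4$, using the sign of this inner product. Each correction decreases $\|z-w\|^2$ by at least $\tau^2/16$. There are thus at most $16r_j^2/\tau^2$ corrections in all.

Let $\nu$ be a multiple of $\tau$ nearest to $\|z\|^2$. After the corrections at index $i$, the number $\|y_i\|^2-2\langle w,y_i\rangle+\nu$ is within $\tau$ of $\|y_i-z\|^2$. It is determined by $y_1,\dots,y_i$ and by a word recording $l$, $j$, the starting point, $\nu$, and the indices and signs of the corrections. The set of all words of this form is a causal code, and the word just described has length at most
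$$C\big(l+\Lambda+2^j+4^lr_j^2\Lambda\big).$$

Put $\tau_j=2^{-j/2}r_j\sqrt\Lambda$, and let $j_l$ be the least $j$ with $\tau_j\le2^{-l}$. For $j=j_l$, the length is at most $C(l+\Lambda+2^{j_l})$. Since $2^{j_l}=1+\sum_{j<j_l}2^j$, inequality (4) gives
$$\sum_l2^{-l}2^{j_l}\le2+\sum_j2^j\sum_{l:\,2^{-l}<\tau_j}2^{-l}\le2+2\sqrt\Lambda\sum_j2^{j/2}r_j\le C\Lambda.\qquad\square$$

To prove Proposition 4.1, let the $Y_{t,a}$ be i.i.d. with law $P$ and independent of the $J_t$, and set $X_t=Y_{t,J_t}$. Condition on all the blocks. Apply Lemma 4.2 with $T=\operatorname{conv}(y_1,\dots,y_N)$, and then (3) with $g_i=\gamma_{\mathbf c^0}(y_i)$. Identifying $f_{\mathbf c}$ with $(f_{\mathbf c}(y_i))_i$, we obtain a code for which $\Gamma(f_{\mathbf c})\le C|\mathbf c|\Lambda$ for all $\mathbf c\subset T$.

Now apply Lemma 4.1 with $\rho=1+\eta$, so that $\rho^{-1}\ge1-\eta$ and $\log\rho\ge\eta/2$. For a suitable $C_2$, the variable
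$$Z=\sup_{\mathbf c\subset\operatorname{conv}(X_1,\dots,X_n)}\Big\{\frac\eta{C_2}\big[S'(f_{\mathbf c}-\eta|f_{\mathbf c}|)-S(f_{\mathbf c})\big]-|\mathbf c|\Lambda\Big\}$$
satisfies $\mathbb P(Z>x)\le e^{-x}$ for all $x>0$. It is measurable because rational convex combinations suffice in the supremum. In particular, $\mathbb Ee^{Z/2}\le2$.

Let $Z_0$ be the same supremum with $nP$ in place of $S'$. Given the $X_t$ and the $J_t$, the unselected points are i.i.d. with law $P$. Jensen's inequality therefore gives $\mathbb Ee^{Z_0/2}\le2$. Hence $Z_0\le2x+2\log2$ with probability at least $1-e^{-x}$. Since $S=nP_n$, this proves the proposition. $\square$

### 4.3. Proof of Theorem 3.3(i)

The next lemma turns a causal code into a strategy. It allows the reference code points to move, which will be needed for Theorem 3.5.

**Lemma 4.3.** *Let $T$ be $\mathcal B(0,1)$ or the convex hull of a finite subset of it, and fix a causal code. Suppose that each $z\in T$ is assigned points $z_i\in\mathcal B(0,2)$, depending only on $z,y_1,\dots,y_{i-1}$, such that, for all $y_1,\dots,y_N\in\mathcal B(0,1)$,*
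$$\Gamma\big((\|y_i-z_i\|^2)_i\big)\le\Gamma_0,\qquad\sum_i\big(\|y_i-z_i\|^2-\|y_i-z\|^2\big)_+\le E_0.$$
*Then, for $K>k$, some strategy of size $K$ with code points in $\mathcal B(0,1)$ has regret, relative to $k$ points of $T$, at most*
$$Ck\Gamma_0\Big(\frac1{\log(K/k)}+\frac1\Lambda\Big)+kE_0+24.$$

*Proof.* We use Fan's minimax theorem [10] in the following form. Let a real function on a product of two convex sets be affine in each variable. If the first set is compact Hausdorff and the function is lower semicontinuous in the first variable, then the minimum over the first set and the supremum over the second may be exchanged.

With the weak topology, $\mathcal B(0,1)^K$ is compact and metrizable, and $\mathbf c\mapsto\gamma_{\mathbf c}(x)$ is lower semicontinuous. A strategy assigns to each history a probability measure on this space. The strategies thus form a compact convex set in the product topology, on which the expected loss along any given sequence is affine and lower semicontinuous. As the second set, take the finitely supported laws of $(X_1,\dots,X_n)$. It then suffices to bound the expected regret when such a law is known to the player.

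Let $P_t$ be the conditional law of $X_t$ given $X_1,\dots,X_{t-1}$. The player uses a $K$-optimal codebook for $P_t$, and incurs the expected loss $\mathbb E\sum_tR_K^*(P_t)$. Let $\mathbf c_t^0$ be given by Proposition 2.1(iii) for $P_t$, and put $\rho=\min(\sqrt{K/k},2n)$.

Draw the $J_t$ uniformly and independently of everything else, and set $Y_{t,J_t}=X_t$. Given all the $X_t$ and $J_t$, draw the other points independently, those of block $t$ having law $P_t$. Given the earlier blocks and indices, and given $J_t$, the block $Y_t$ has law $P_t^{\otimes A}$. So $J_t$ is independent of $Y_1,J_1,\dots,J_{t-1},Y_t$, as required in Section 4.2.1.

Let $\mathbf c\subset T$ be a best codebook of size at most $k$ for $X_1,\dots,X_n$. For $i=(t,a)$, put
$$\mathbf c_i=\{z_i:z\in\mathbf c\},\qquad v_i=\gamma_{\mathbf c_i}(y_i)-\gamma_{\mathbf c_t^0}(y_i).$$
The subtracted term is predictable, so (3) provides a code with $\Gamma(v)\le2k\Gamma_0$. Also $\|v\|_\infty\le9$. Integrating the bound of Lemma 4.1 gives
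$$\mathbb E\big[\rho^{-1}S'(v_+)-\rho S'(v_-)\big]\le\mathbb ES(v)+\frac{Ck\Gamma_0}{\log\rho}+24.\tag{5}$$

Condition on all the $X_t$ and $J_t$, and on $y_1,\dots,y_{i-1}$. Then $\mathbf c_i$ is fixed, and $y_i$ has law $P_t$ if $a\ne J_t$. By Proposition 2.1(iii), the left side of (5) is therefore at least
$$\mathbb E\sum_t\big(R_K^*(P_t)-P_t\gamma_{\mathbf c_t^0}\big).$$
On the other hand, $\mathbf c_t^0$ depends only on the past, so the hypothesis involving $E_0$ gives
$$\mathbb ES(v)\le\mathbb E\sum_t\big(\gamma_{\mathbf c}(X_t)-P_t\gamma_{\mathbf c_t^0}\big)+kE_0.$$
The terms in $\mathbf c_t^0$ cancel. It remains to note that $1/\log\rho\le2/\log(K/k)+1/\Lambda$. $\square$

We now construct the design. Rounding the observations to a countable $1/n$-net of the unit ball changes the distortion of any codebook in the ball by at most $4/n$. We may therefore assume that $P$ lives on a fixed countable set, which removes all questions of measurability.

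Let $n'=\lfloor n/2\rfloor$ and $T=\operatorname{conv}(0,X_1,\dots,X_{n'})$. Consider the cells of positive mass $p_j$ of a $k$-optimal codebook, and their means $\mu_j$. Let $N_j$ be the number of the first $n'$ observations that fall in cell $j$. Let $\bar X_j\in T$ be their mean, with $\bar X_j=0$ if $N_j=0$. Then
$$\mathbb E\|\bar X_j-\mu_j\|^2\le\mathbb E\frac2{N_j+1}\le\frac2{n'p_j},$$
and consequently
$$\mathbb E\min_{\mathbf c\subset T,\,|\mathbf c|\le k}R(\mathbf c)\le R_k^*+\sum_jp_j\,\mathbb E\|\bar X_j-\mu_j\|^2\le R_k^*+\frac{2k}{n'}.$$

Given $T$, apply Lemmas 4.2 and 4.3 with horizon $n'$, $z_i=z$ and $E_0=0$. They give a strategy whose regret relative to $k$ points of $T$ is at most $Ck(1+\log n/\log(K/k))$. Run it on the next $n'$ observations, and output the codebook played at a uniform random time. Given $T$, the expected distortion of this codebook exceeds $\min_{\mathbf c\subset T,|\mathbf c|\le k}R(\mathbf c)$ by at most the regret divided by $n'$. This proves (i). $\square$

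### 4.4. Proof of Theorem 3.3(ii)

Suppose that a distribution puts weights $w_a$ on orthonormal vectors. A cell containing the set $I$ of these vectors contributes at least
$$\sum_{a\in I}w_a-\frac{\sum_{a\in I}w_a^2}{\sum_{a\in I}w_a}\ \ge\ \sum_{a\in I}w_a-\max_{a\in I}w_a$$
to the distortion. Hence
$$R_K^*\ge1-(\text{sum of the $K$ largest weights}).\tag{6}$$

Put $h=k-1$. Take orthonormal vectors $e_{g,a}$, for $g\le h$ and $a\le d$, where $d$ will be chosen below. Let $\theta$ be uniform on $\{1,\dots,d\}^h$, and call the vectors $e_{g,\theta_g}$ *heavy*. We obtain the two terms of the lower bound from two Bayes risks.

*The term $k/n$.* Take $d=2K$. Give mass $1/(2n)$ to each heavy vector and the remaining mass to the origin, so that $R_k^*=0$. A given heavy vector is unobserved with probability at least $1/2$. In that case its index is uniform given the sample. By (6), applied to the uniform law on its group, its expected squared distance to the codebook is then at least $1-K/d=1/2$. Thus $V_n(k,K)\ge h/(8n)$.

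*The logarithmic term.* Define
$$\delta=\frac{4(K-h)}h,\qquad y=\frac{n\delta\log(1+\delta)}{h(1+\delta)},\qquad B=64+\frac{8y}{\log(e+y)},\qquad d=\lceil(1+\delta)B\rceil.$$
Since $\log(e+y)\le\sqrt{e+y}$, we have $B\ge\sqrt{e+y}$, and so $B\log B\ge4y$.

Put $p=1/(h(d+\delta))$. Let $P_\theta$ give mass $(1+\delta)p$ to each heavy vector and mass $p$ to each of the others. The codebook formed by the heavy vectors and the origin shows that $R_k^*\le1-h(1+\delta)p$.

Let $I$ be a set of $K$ vectors with the largest posterior probabilities of being heavy, and let $W$ be the number of heavy vectors in $I$. The posterior expected distortion of a codebook is its distortion under the posterior mean of $P_\theta$. By (6), every design therefore has Bayes distortion at least $1-Kp-\delta p\,\mathbb EW$. Hence
$$V_n(k,K)\ge\delta p\big(3h/4-\mathbb EW\big).\tag{7}$$

Let $U$ be uniform on the $hd$ vectors. The inequalities $s/(1+s)\le\log(1+s)\le s$ give
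$$\mathrm{KL}(P_\theta,U)=\frac{1+\delta}{d+\delta}\log(1+\delta)-\log\Big(1+\frac\delta d\Big)\le\frac{\delta\log(1+\delta)}d\le\frac{hy}{nB}.$$
Let $\mathbb E_0$ refer to a sample drawn from $U$ independently of $\theta$, with $I$ the same function of the sample as before. If $K_g$ is the number of elements of $I$ in group $g$, then
$$\mathbb E_0B^W\le\mathbb E_0\prod_g(1+BK_g/d)\le e^{BK/d}\le e^h,$$
because $K\le h(1+\delta)$. The entropy inequality $\mathbb EF\le\mathrm{KL}(\mathbb P,\mathbb P_0)+\log\mathbb E_0e^F$, with $F=W\log B$, now gives
$$\mathbb EW\le\frac{hy}{B\log B}+\frac h{\log B}\le\frac h2.$$
By (7),
$$V_n(k,K)\ge\frac\delta{4(d+\delta)}\ge\frac\delta{4(1+\delta)(B+1)}.$$

Finally, $(K-k)/k\le\delta\le16(K-k)/k$. It follows that
$$\eta\le\frac\delta{1+\delta}\le\log(1+\delta)\le16\log(K/k).$$
In particular $y\ge n\eta^2/k\ge1$, so that $B+1\le Cy/\log(e+y)$. Therefore
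$$V_n(k,K)\ge\frac{h\log(e+y)}{Cn\log(1+\delta)}\ge\frac{k\log(e+n\eta^2/k)}{Cn\log(K/k)}.$$
Averaging the two lower bounds proves (ii). $\square$

### 4.5. Proof of Theorem 3.4

Call $G\in C^\infty[0,1]$ *admissible* if $G(0)=G(1)=0$ and $G''<0$ on $[0,1]$. Let $P_G$ be the law with quantile function $q=-G'$. It is centered, and it has the positive smooth density $1/(q'\circ q^{-1})$ on $[q(0),q(1)]$. Let $\sigma^2$ be its variance, and put
$$H(u)=G(u)/\sqrt{u(1-u)},\qquad H(0)=H(1)=0.$$
Splitting the line at $q(u)$ gives cells with means $-G(u)/u$ and $G(u)/(1-u)$. The least distortion for this split is $\sigma^2-H(u)^2$. Hence $R_2^*=\sigma^2-\max H^2$, and a codebook of size at most two with midpoint $q(u)$ satisfies
$$R(\mathbf c)-R_2^*\ge\max H^2-H(u)^2.\tag{8}$$
If the midpoint is outside the support, the excess is at least $\max H^2$.

We start from a source for which $H$ has a flat top. Round off from below the corner of $w\mapsto\min(4w,\sqrt w)$, without changing this function outside $[1/32,1/8]$, to obtain a smooth concave $\chi$ on $[0,1/4]$ with $\chi'>0$. Then $G_0(u)=\chi(u(1-u))$ is admissible, and $P_{G_0}$ has support $[-4,4]$. Moreover $H_0\le1$, with equality on $I_0=[1/4,3/4]$. Put $n_0=1$.

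Suppose that $G_{j-1}$ is admissible and that $H_{j-1}$ equals its maximum $h_{j-1}\ge1$ on a nondegenerate closed interval $I_{j-1}$. Choose two disjoint closed intervals $E^\pm$ inside $I_{j-1}$, each of positive length at most $|I_{j-1}|/2$. Choose smooth functions $\psi^\pm$ with values in $[0,1]$, supported in $E^\pm$ and equal to one on nondegenerate closed intervals $I^\pm$. Set
$$G^\pm(u)=G_{j-1}(u)+b\sqrt{u(1-u)}\,\psi^\pm(u).$$

For small $b>0$ these functions are admissible. The corresponding densities differ from that of $P_{G_{j-1}}$ by $O(b)$, uniformly on $[-4,4]$, and they are bounded away from zero. Their squared Hellinger distance is thus $O(b^2)$. So there is $\beta_j>0$ such that, for $b=\beta_j/\sqrt n$ and all large $n$, the total variation distance between $P_{G^+}^{\otimes n}$ and $P_{G^-}^{\otimes n}$ is at most $1/2$. Choose such an $n=n_j>n_{j-1}$, with $b_j=\beta_j/\sqrt{n_j}$, so large that
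$$\beta_j\ge ja_{n_j},\qquad\|G^\pm-G_{j-1}\|_{C^{j+1}}\le2^{-j-1}\min|G_0''|,\qquad d_{TV}(P_{G^\pm},P_{G_{j-1}})\le\frac{2^{-j}}{8n_{j-1}}.$$

The intervals $q_{j-1}(E^\pm)$ are disjoint. Hence, for at least one sign, the midpoint of $\hat{\mathbf c}_{n_j}$ lies outside $q_{j-1}(E^\pm)$ with probability at least $1/4$ under $P_{G^\pm}$. Use this sign to define $G_j$, $E_j$, $I_j$ and $\psi_j$.

The functions $G_j$ converge in $C^\infty$ to an admissible $G$, and $H=H_0+\sum_jb_j\psi_j$. This function attains its maximum only at the single point of $\bigcap_jI_j$. So $P_G$ has a unique $2$-optimal codebook.

Outside $E_j$ we have $G=G_{j-1}$ and $H\le h_{j-1}$, whereas $\max H\ge h_{j-1}+b_j$. In particular, $q(E_j)=q_{j-1}(E_j)$. Also $d_{TV}(P_G,P_{G_j})\le1/(8n_j)$. Under $P_G$, the midpoint of $\hat{\mathbf c}_{n_j}$ therefore lies outside $q(E_j)$ with probability at least $1/8$. By (8), the excess distortion is then at least $2b_j$. We conclude that
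$$\mathbb ER(\hat{\mathbf c}_{n_j})-R_2^*\ge\frac{b_j}4\ge\frac{j\,a_{n_j}}{4\sqrt{n_j}}.\qquad\square$$

### 4.6. Proof of Theorem 3.5

The convex hull of the data is not known in advance, so Lemma 4.2 does not apply. Instead, we replace each $z\in\mathcal B(0,1)$ by points built from past observations, using a variant of Gilbert's algorithm [14]. By Lemma 4.3, it suffices to achieve $E_0\le C\Lambda$ and $\Gamma_0\le C\Lambda^2$.

For $\tau>0$, define the *run with threshold $\tau$* as follows. Start from $w_1=0$, and put
$$D_i=\|z-w_i\|^2,\qquad\alpha_i=\langle z-w_i,y_i-w_i\rangle,$$
so that
$$\|y_i-w_i\|^2-\|y_i-z\|^2=2\alpha_i-D_i.\tag{9}$$
If $|\alpha_i|<\max(D_i/2,\tau)$, set $w_{i+1}=w_i$. Otherwise *update*, by setting $w_{i+1}=w_i+s(y_i-w_i)$. Here $s$ has the sign of $\alpha_i$, and $|s|$ is the power of two in $(|\alpha_i|/18,|\alpha_i|/9]$.

By induction, $D_i\le1$, $\|w_i\|\le2$ and $|\alpha_i|\le3$, since an update gives
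$$D_{i+1}\le D_i-2s\alpha_i+9s^2\le D_i-\alpha_i^2/18.$$
For every $r>0$, each run has the following two properties.

(a) At most $36/r$ updates occur while $D_i>2r$. Indeed, $1/D_1\ge1$, and each update increases $1/D_i$ by at least $1/72$, because $|\alpha_i|\ge D_i/2$.

(b) Once $D_i\le2r$, at most $36/r$ updates have $|\alpha_i|\ge r$, since each of them decreases $D_i$ by at least $r^2/18$.

Let $(z_i)$ be the run with threshold $1/N$. At an index without update, the positive part of (9) is at most $2/N$. At an update it is at most $2|\alpha_i|$. By (a) and (b), at most $72/r$ updates have $|\alpha_i|\ge r$. We may thus take
$$E_0=2+2\int_0^3\min(N,72/r)\,dr\le C\Lambda.$$

It remains to describe $(\|y_i-z_i\|^2)_i$ to accuracy $2^{-l}$. Put $\tau=2^{-l-3}$, and suppose first that $\tau\ge1/N$. Let $(w_i)$ be the run with threshold $\tau$, which has at most $72/\tau$ updates. It coincides with $(z_i)$ up to the first index at which $D_i\le2\tau$.

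From that index on, call $i$ *exceptional* if $|\alpha_i|\ge\tau$ in one of the two runs. This forces an update in that run, so by (b) there are at most $72/\tau$ exceptional indices. At the remaining indices from that point on, (9) is at most $4\tau$ in absolute value for both runs. Therefore, at every nonexceptional index,
$$\big|\|y_i-z_i\|^2-\|y_i-w_i\|^2\big|\le8\tau=2^{-l}.$$

A word consists of two lists. The first gives the indices and steps $s$ of the updates of $(w_i)$. The second gives the exceptional indices and the values of $\|y_i-z_i\|^2$ there, rounded to multiples of $1/N$. The associated vector is obtained by replaying the updates, and returning the listed value at an exceptional index and $\|y_i-w_i\|^2$ elsewhere. This code is causal. Its alphabets have size $O(N^2)$, so the word has length at most $C2^l\Lambda$.

If $\tau<1/N$, list instead the updates of $(z_i)$ itself. This word describes the vector exactly and has length at most $CN\Lambda$. We may thus take
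$$\Gamma_0=C\Lambda\sum_{l\ge0}2^{-l}\min(2^l,N)\le C\Lambda^2.\qquad\square$$

### 4.7. Proof of Proposition 3.1

Let $\theta_i$ and $\Sigma_i$ be the weights and covariance operators of the components. The codebook formed by their means shows that $R_k^*\le\sum_i\theta_i\operatorname{tr}\Sigma_i$. A codebook of size $2k$ lies in an affine subspace of dimension less than $2k$. The mean squared distance from component $i$ to such a subspace is at least $\operatorname{tr}\Sigma_i-2k\sigma^2$. Hence $\Delta_k\le2k\sigma^2$, and the result follows by integrating (2). $\square$
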